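\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\SL}{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{On local basis structure and transfinite bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable uniformly convex Banach space is constructed that has local $\Pi$-basis structure, an unconditional finite-dimensional decomposition, and a transfinite basis of length $\omega^2$, but no Schauder basis. It is also shown that no countable ordinal bounds the lengths of the shortest transfinite bases of separable spaces.
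\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns two ways of weakening the notion of a Schauder basis. The first is local: one asks only that the space be exhausted by finite-dimensional subspaces with good bases. The second is transfinite: one allows the basis to be indexed by an arbitrary ordinal. In each case it is natural to ask whether, for separable spaces, the weaker condition already produces a Schauder basis.

We answer both questions in the negative with a single example. We then show that, among separable spaces, the bases of any bounded countable length fall short of general transfinite bases.

\subsection{Local basis structure}

A space with a Schauder basis has the bounded approximation property (BAP), and hence the approximation property (AP). Enflo \cite{Enflo} found a separable space without the AP, and Figiel and Johnson \cite{FJ} separated the AP from the BAP. A separable space has the BAP exactly when it is isomorphic to a complemented subspace of a space with a Schauder basis \cite{JRZ, Pel}. Szarek \cite{Sz87} proved that such a space need not have a basis itself. His example is superreflexive and has an unconditional finite-dimensional decomposition (FDD).

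Szarek's obstruction is local. A separable space has \emph{local basis structure} if it is the closure of an increasing union of finite-dimensional subspaces that have bases with uniformly bounded constants. It has \emph{local $\Pi$-basis structure} if these subspaces can also be taken to be the ranges of uniformly bounded projections. A Schauder basis supplies both properties, and the space in \cite{Sz87} has neither.

This leaves the problem of whether the local obstruction is the only one: \emph{does every separable space with local $\Pi$-basis structure have a Schauder basis?} The answer is positive for the separable $\mathcal{L}_p$-spaces, by a theorem of Johnson, Rosenthal, and Zippin \cite{JRZ}. The general problem arises from \cite{Sz87}. It is recorded as open by C\'uth, Dole\v{z}al, Doucha, and Kurka \cite[Section 5]{CDDK}, who show that both local properties define Borel classes of separable spaces.

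\subsection{Transfinite bases}

Bases indexed by ordinals, also known as projection bases or long Schauder bases, go back to Bessaga \cite{Bessaga}; see \cite{Singer, HMVZ} for accounts of their theory. They are a standard tool for nonseparable spaces, but bases of countable length are useful as well \cite{ALT}. The simplest examples arise when a space has a Schauder decomposition whose summands have bases with uniformly bounded constants. Listing these bases one after another gives a basis of length at most $\omega^2$.

The basic question here is the following: \emph{does every separable space with a transfinite basis have a Schauder basis?} To our knowledge it has not been answered. The answer is positive for lengths below $\omega^2$, since finitely many Schauder bases can be interleaved.

\subsection{The results}

Our first theorem settles both questions. It holds for real and for complex scalars.

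\begin{maintheorem}\label{mthm:example}
There is a separable uniformly convex Banach space $X$, of type $p$ and cotype $q$ whenever $1 \leq p < 2 < q$, with the following properties.
\begin{enumerate}
\item $X$ has an unconditional FDD $(G_k)_{k \geq 0}$ such that the spaces $G_0 + \cdots + G_k$ have bases with uniformly bounded constants. In particular, $X$ has local $\Pi$-basis structure.
\item $X$ has a $1$-unconditional decomposition into subspaces that are uniformly isomorphic to $\ell_2$. In particular, $X$ has a basis of length $\omega^2$.
\item $X$ has no Schauder basis.
\end{enumerate}
\end{maintheorem}

Thus local $\Pi$-basis structure does not yield a basis even when an unconditional FDD and uniform convexity are also present. The length $\omega^2$ is the least possible. The type and cotype are also optimal, in the sense that a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.

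Could some larger countable ordinal take the place of $\omega$? Our second theorem says that none can.

\begin{maintheorem}\label{mthm:length}
For every countable ordinal $\alpha$, there is a separable real Banach space that has a transfinite basis, but has no basis of length at most $\alpha$ and fails the BAP. Moreover, the class of separable real Banach spaces with a transfinite basis is not analytic.
\end{maintheorem}

Most of the paper is devoted to Main Theorem \ref{mthm:example}. The central tool is Theorem \ref{thm:realization}. It takes a large finite diagram of Hilbert spaces and contractions and renorms the direct sum of these spaces. A projection of moderate norm on the result then induces approximate projections on most of the summands, and these approximately commute with most of the contractions. We apply it to a diagram consisting of infinite strands indexed by the vertices of an expander graph. The strands can be traversed one after another, which gives the transfinite basis. They can also all be cut at the same level, which gives the FDD. However, a large finite-rank projection is forced to cut most strands at a common level, and a rank-one perturbation cannot move that level. This rules out a Schauder basis.

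Several ingredients come from earlier work. The use of random norms with few operators to obstruct bases is due to Gluskin \cite{Gluskin} and Szarek \cite{Sz83, Sz87}, and Mankiewicz \cite{Mank} obtained multiplicative functionals from such norms. Our final $\ell_2$-sum of increasingly Hilbertian pieces follows Bourgain \cite{Bourgain} and Szarek \cite{Sz87}. Prescribing endomorphisms by finitely many subspaces is a classical algebraic device \cite{Brenner}. Property (T) was applied to approximately commuting operators by Voiculescu \cite{Voi} and Wassermann \cite{Was}, and the representations that we use appear in work of Ozawa \cite{Ozawa}. The slow rotations in Section \ref{sec:example} are Berg's technique \cite{Berg}. Main Theorem \ref{mthm:length} combines a short renorming argument with a recent theorem of Beanland and Braga \cite{BB}.

We begin with the standard facts on which the proofs rest.

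\section{Background}\label{sec:back}

\subsection{Background from Banach space theory}\label{subsec:banach}

The scalar field $\F$ is $\R$ or $\C$. We write $|\cdot|$ for the norm of a Hilbert space and for the norm of an operator between Hilbert spaces. The cardinality of a set $A$ is $\#A$. The symbols $\sigma_i$ denote independent uniform random signs, and $\Ex$ is the expectation with respect to them.

\begin{definition}
Let $\gamma$ be an ordinal. A \emph{basis of length $\gamma$} of a Banach space is a family $(e_\xi)_{\xi < \gamma}$ of nonzero vectors with dense linear span such that, for some $C$,
\[
\Big\| \sum_{\xi < \beta} \lambda_\xi e_\xi \Big\| \leq C \Big\| \sum_{\xi < \gamma} \lambda_\xi e_\xi \Big\|
\]
for all $\beta \leq \gamma$ and all finitely supported families of scalars. The least such $C$ is the \emph{constant} of the basis. A \emph{transfinite basis} is a basis of any length, and a \emph{Schauder basis} is one of length $\omega$.
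\end{definition}

A finite or infinite sequence $(X_i)$ of closed subspaces with dense span is a \emph{$C$-unconditional decomposition} if $\norm{\sum \lambda_i x_i} \leq C \norm{\sum x_i}$ for all finite sums with $x_i \in X_i$ and $|\lambda_i| \leq 1$. If each $X_i$ has a basis with constant at most $C'$, then the concatenation of these bases is a basis with constant at most $C(1 + C')$. In an $\ell_1$-sum or an $\ell_2$-sum, the constant is at most $C'$.

We use Kahane's inequality \cite[Theorem 1.e.13]{LT} in the following form. For each $2 \leq r < \infty$ there is a constant $C_r$ such that vectors in a Hilbert space satisfy
\begin{equation}\label{eq:kahane}
\Big( \Ex \Big| \sum_i \sigma_i x_i \Big|^r \Big)^{1/r} \leq C_r \Big( \sum_i |x_i|^2 \Big)^{1/2}.
\end{equation}
We also use Day's theorem \cite{Day} that an $\ell_2$-sum of spaces with a common modulus of uniform convexity is uniformly convex.

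\subsection{Background from interpolation theory}

Let $H$ be a complex Hilbert space, let $\mu$ be an equivalent norm on $H$ with $\mu(x) \geq |x|$, and let $0 < \theta < 1$. We denote by $\mu_\theta$ the norm of the complex interpolation space $[(H, |\cdot|), (H, \mu)]_\theta$. Borrowing a term of Pisier \cite{Pisier}, we call such a norm \emph{$\theta$-Hilbertian}. The following facts can be found in \cite[Chapters 4 and 5]{BL}.
\begin{itemize}
\item[(I1)] $|x| \leq \mu_\theta(x) \leq \mu(x)$.
\item[(I2)] A linear map with norms at most $M_0$ and $M_1$ between the endpoint spaces has norm at most $M_0^{1 - \theta} M_1^\theta$ between the interpolation spaces.
\item[(I3)] For finite sums, $[\ell_{p_0}^k(X_0), \ell_{p_1}^k(X_1)]_\theta = \ell_p^k([X_0, X_1]_\theta)$ isometrically, where $1/p = (1 - \theta)/p_0 + \theta/p_1$.
\end{itemize}
Put $p = 2/(1 + \theta)$ and $q = 2/(1 - \theta)$. Interpolating between the parallelogram law and the triangle inequality shows that a $\theta$-Hilbertian norm satisfies
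\begin{gather}
\Big( \sum_i \norm{x_i}^q \Big)^{1/q} \leq \Big( \Ex \Big\| \sum_i \sigma_i x_i \Big\|^2 \Big)^{1/2} \leq \Big( \sum_i \norm{x_i}^p \Big)^{1/p}, \label{eq:type}\\
\norm{\frac{x + y}{2}}^q + \norm{\frac{x - y}{2}}^q \leq \frac{\norm{x}^q + \norm{y}^q}{2}. \label{eq:clarkson}
\end{gather}

When $\F = \R$, we complexify the Hilbert spaces and operators that occur in the formula defining $\mu$, define $\mu$ on the complexification by the same formula, and restrict $\mu_\theta$ to the real vectors. Every map to which we apply (I2) has a complexification that obeys the same endpoint estimates. So the arguments below cover both fields.

\subsection{Background from combinatorics and group theory}\label{subsec:groups}

A family of sets is a \emph{sunflower} with \emph{core} $C$ if any two of its members intersect exactly in $C$.

\begin{theorem}[Erd\H{o}s and Rado \cite{ER}]\label{thm:sunflower}
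Every family of more than $j!(k - 1)^j$ distinct $j$-element sets contains a sunflower with $k$ members.
\end{theorem}

We need expander graphs in the following form.

\begin{proposition}\label{prop:expander}
There are an integer $d \geq 1$, a number $\tau > 0$, and arbitrarily large finite simple graphs $\Lambda$ of degree at most $d$ with the following property. After the deletion of any set of at most $\tau \#\Lambda$ vertices, some connected component has more than $\#\Lambda/2$ vertices.
\end{proposition}

\begin{proof}
There are $d$, $h \in (0,1)$, and arbitrarily large graphs $\Lambda$ of degree at most $d$ in which every set $A$ of at most $\#\Lambda/2$ vertices has at least $h \#A$ neighbors outside $A$; see \cite{HLW}. Let $\tau = h/5$. Suppose that no component left after the deletion has more than $\#\Lambda/2$ vertices. Then some union $A$ of components has between $\#\Lambda/4$ and $\#\Lambda/2$ vertices. All its outside neighbors were deleted, and there are at least $h \#\Lambda/4$ of them. This is a contradiction.
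\end{proof}

The group $\Gamma = \SL_3(\Z)$ has Kazhdan's property (T) \cite{BHV}. Thus there are a finite set $S \subseteq \Gamma$ containing the identity and a constant $\kappa$ such that, for every unitary or orthogonal representation $\pi$ of $\Gamma$ and every vector $x$,
\begin{equation}\label{eq:kazhdan}
\operatorname{dist}(x, \{\text{invariant vectors}\}) \leq \kappa \max_{g \in S} |\pi(g)x - x|.
\end{equation}
We fix $d$, $\tau$, $S$, and $\kappa$ for the rest of the paper.

For a prime $p$, the group $\Gamma$ acts doubly transitively on the projective plane over $\Z/p\Z$. Let $Z(p)$ be the Hilbert space of $\F$-valued functions of sum zero on this plane. It has dimension $p^2 + p$. By double transitivity, it is an irreducible representation of $\Gamma$ whose equivariant endomorphisms are the scalars. Distinct primes give inequivalent representations.

\section{Preliminaries}\label{sec:prelim}

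\subsection{Norms with almost diagonal operators}

Suppose $V$ is a finite set and $H = \bigoplus_{v \in V} H_v$ is an orthogonal sum of Hilbert spaces. We write $x(v)$ for the $v$-th coordinate of $x \in H$. The projection onto $H_v$ is denoted by $E_v$, both on $H$ and on any direct sum $H \oplus Y$. An operator $\bigoplus_v T_v$ on $H$ is called \emph{diagonal}. For a family $\mathcal{K}$ of subsets of $V$, let
\begin{equation}\label{eq:nu}
\nu(x) = \max \Big\{ |x|,\ \max_{A \in \mathcal{K}} \sum_{v \in A} |x(v)| \Big\}.
\end{equation}
By (I1), $\nu_\theta$ agrees with $|\cdot|$ on each $H_v$. By (I2), a diagonal operator has norm at most $\max_v |T_v|$ with respect to $\nu_\theta$.

Our estimates must survive the addition of a second summand of the following kind.

\begin{definition}
A Banach space $Y$ is \emph{$(K, \theta)$-tame} if for all $k$ and all $y_1, \ldots, y_k \in Y$,
\[
\Big( \Ex \Big\| \sum_i \sigma_i y_i \Big\|^2 \Big)^{1/2} \leq K k^{\theta/4} \Big( \sum_i \norm{y_i}^2 \Big)^{1/2}.
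\]
\end{definition}

\begin{proposition}\label{prop:diagonal}
Let $\theta, \epsilon \in (0,1)$ and $K \geq 1$. If $n = \#V$ is sufficiently large, then there is a family $\mathcal{K}$ of subsets of $V$ with the following property. Let $(H_v)_{v \in V}$ be any Hilbert spaces, let $U = (H, \nu_\theta)$, let $Y$ be $(K, \theta)$-tame, and let $T$ be an operator on $U \oplus_2 Y$ with $\norm{T} \leq K$. Then
\[
\norm{E_v T (I - E_v)} \leq \epsilon
\]
for all but at most $\epsilon n$ elements $v$ of $V$.
\end{proposition}

The family $\mathcal{K}$ will consist of small cliques in the graph given by the next lemma.

\begin{lemma}\label{lm:graph}
Fix integers $m \geq 2$ and $M \geq 1$. If $n = \#V$ is sufficiently large and $k = \lceil (\log n)^2 \rceil$, then there is a graph on $V$ with the following property. Suppose $B \subseteq V$ has $k$ elements and $(D_v)_{v \in B}$ are pairwise disjoint subsets of $V \setminus B$, each with at most $M$ elements. Then $B$ contains a clique $A$ of size $m$ such that no edge joins $D_v$ to $D_w$ for distinct $v, w \in A$.
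\end{lemma}

\begin{proof}
Include each edge independently with probability $1/2$. Fix $B$ and $(D_v)$. Choose a maximal family of $m$-element subsets of $B$, any two of which share at most one point. By maximality, it has at least
\[
\binom{k}{m} \bigg/ \left( \binom{m}{2} \binom{k - 2}{m - 2} \right) \geq \frac{k^2}{m^4}
\]
members. Each member satisfies the conclusion with probability at least $c = 2^{-m^2(1 + M^2)}$. These events depend on disjoint sets of pairs of vertices, so they are independent. Hence the conclusion fails for the given $B$ and $(D_v)$ with probability at most $\exp(-c k^2/m^4)$.

There are at most $(n + 1)^{(M + 1)k}$ choices of $B$ and $(D_v)$. Since $k/\log n \rightarrow \infty$, the probability that the conclusion fails for some choice tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diagonal}]
Let $r = 16/\theta$, and choose $m \geq 2$ so that
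\begin{equation}\label{eq:m}
K (3 + 2C_r + K) m^{-\theta/4} \leq \epsilon.
\end{equation}
Let $M = m^4$. Take the graph from Lemma \ref{lm:graph}, and let $\mathcal{K}$ consist of its cliques of size at most $m$.

Suppose the conclusion fails for more than $\epsilon n$ elements $v$. Since $I - E_v$ is a contraction, for each such $v$ there is a vector $z_v = (u_v, y_v)$ in the unit ball of $U \oplus_2 Y$ with
\[
u_v(v) = 0 \quad \text{and} \quad |E_v T z_v| > \epsilon.
\]
Let $h_v = E_v T z_v / |E_v T z_v|$ and $F_v = \{w : |u_v(w)| > m^{-2}\}$. Then $v \notin F_v$. Since $|u_v| \leq 1$, we have $\#F_v \leq M$.

We first select a suitable clique. A given set is of the form $F_v \cup \{v\}$ for at most $M + 1$ values of $v$. So we may keep at least $\epsilon n/(M + 1)^2$ values of $v$ for which these sets are distinct and have the same size. By Theorem \ref{thm:sunflower}, at least $c n^{1/(M + 1)}$ of them form a sunflower, where $c > 0$ depends only on $m$ and $\epsilon$. Let $C$ be its core, and discard those $v$ that lie in $C$. For the remaining $v$ we have $C \subseteq F_v$. With $D_v = F_v \setminus C$, the sets $D_v \cup \{v\}$ are pairwise disjoint.

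For $w \in C$, the number $|u_v(w)|$ lies in $(m^{-2}, 1]$. Sort the remaining $v$ according to the dyadic intervals $(2^{-i-1}, 2^{-i}]$ that contain these numbers. The number of classes is bounded in terms of $m$. So for large $n$, some class has at least $\lceil (\log n)^2 \rceil$ elements. Lemma \ref{lm:graph} now yields a clique $A$ of size $m$ in this class such that no edge joins $D_v$ to $D_w$ for distinct $v, w \in A$. Fix $v_0 \in A$. Then
\begin{equation}\label{eq:profile}
|u_v(w)| \leq 2 |u_{v_0}(w)| \qquad (v \in A,\ w \in C).
\end{equation}

Write $u_v = u_v' + u_v'' + u_v'''$, where the three terms are the restrictions of $u_v$ to $C$, to $D_v$, and to $V \setminus F_v$. We estimate their signed sums separately. All sums over $v$ below range over $A$.

For the first terms, let
\[
\lambda = \max_{w \in C} \frac{\left| \sum_v \sigma_v u_v(w) \right|}{|u_{v_0}(w)|},
\]
with $\lambda = 0$ if $C$ is empty. The vector $\sum_v \sigma_v u_v'$ is the image of $u_{v_0}$ under a diagonal operator whose blocks have norm at most $\lambda$. So by (\ref{eq:kahane}) and (\ref{eq:profile}),
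\[
\Ex\, \nu_\theta \Big( \sum_v \sigma_v u_v' \Big) \leq (\Ex \lambda^r)^{1/r} \leq M^{1/r} \cdot 2 C_r \sqrt{m} = 2 C_r m^{1/2 + \theta/4}.
\]

For the second terms, consider the map that sends $(x_v)_{v \in A}$ to the sum of the restrictions of the $x_v$ to the $D_v$. It is a contraction from $\ell_2^m(H)$ to $H$, because the $D_v$ are disjoint. It is also a contraction from $\ell_2^m(H, \nu)$ to $(H, \nu)$, because a clique meets at most one $D_v$ with $v \in A$. By (I2) and (I3), $\nu_\theta(\sum_v \sigma_v u_v'') \leq \sqrt{m}$.

For the third terms, every coordinate of $x = \sum_v \sigma_v u_v'''$ has norm at most $1/m$. Hence $\nu(x) \leq |x| + 1$, and so $\Ex\, \nu_\theta(x) \leq \sqrt{m} + 1$.

Combining these estimates with the tameness of $Y$, we obtain
\[
\Ex \Big\| \sum_v \sigma_v z_v \Big\| \leq (3 + 2C_r + K) m^{1/2 + \theta/4}.
\]
Now let $f_\sigma(z) = \sum_v \sigma_v \ip{E_v z}{h_v}$. On $H$, this functional has norm $\sqrt{m}$ with respect to $|\cdot|$. It has norm at most $1$ with respect to $\nu$, since $A \in \mathcal{K}$. By (I2), its norm on $U \oplus_2 Y$ is at most $m^{(1 - \theta)/2}$. Therefore
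\[
\epsilon m < \sum_v |E_v T z_v| = \Ex f_\sigma \Big( T \sum_v \sigma_v z_v \Big) \leq K (3 + 2C_r + K) m^{1 - \theta/4}.
\]
This contradicts (\ref{eq:m}).
\end{proof}

\subsection{Almost equivariant operators}

Property (T) will let us impose infinitely many constraints by means of finitely many operators.

\begin{definition}
A \emph{cell space} is an orthogonal sum $H = \bigoplus_c Z_c \otimes M_c$, where $Z_c = Z(p_c)$ for distinct primes $p_c$, and each $M_c$ is a finite-dimensional Hilbert space. The indices $c$ are called \emph{cells}. Let $\rho$ be the representation of $\Gamma$ on $H$ that acts on the first factors. An operator $T$ on $H$ is \emph{$\delta$-equivariant} if $|T \rho(g) - \rho(g) T| \leq \delta$ for all $g \in S$.
\end{definition}

Fix a cell $c$. Give the space of operators $Z_c \rightarrow H$ the inner product $\ip{A}{B} = \tr(B^* A)/\dim Z_c$, with norm $|A|_2$. For $\xi \in M_c$, define $J_\xi : Z_c \rightarrow H$ by $J_\xi z = z \otimes \xi$. The map $\xi \mapsto J_\xi$ is a linear isometry. For an operator $T$ on $H$, define the operator $T[c]$ on $M_c$ by
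\[
\ip{T[c]\xi}{\zeta} = \ip{T J_\xi}{J_\zeta}.
\]
The map $T \mapsto T[c]$ is linear, unital, and contractive. It preserves adjoints and is continuous for the strong operator topology. Since the trace of a rank-one operator is at most its norm in absolute value,
\begin{equation}\label{eq:rankone}
|T[c]| \leq |T|/\dim Z_c \quad \text{if $T$ has rank at most one.}
\end{equation}

\begin{lemma}\label{lm:cells}
Let $T$ be a $\delta$-equivariant operator on a cell space $H$, and let $c$ be a cell of $H$.
\begin{enumerate}
\item $|T^2[c] - T[c]^2| \leq \kappa \delta |T|$.
\item Let $T'$ be a $\delta$-equivariant operator on a cell space $H'$, and let $a : H \rightarrow H'$ be a contraction with $|T'a - aT| \leq \delta$. Let $c'$ be a cell of $H'$ with $1/4 \leq \dim Z_c / \dim Z_{c'} \leq 4$. Suppose the block of $a$ from $c$ to $c'$ is $w \otimes b$, where $w : Z_c \rightarrow Z_{c'}$ is a partial isometry of maximal rank. Then
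\[
|T'[c']\, b - b\, T[c]| \leq (2 + 4\kappa) \delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_c$ be the representation on $Z_c$. The formula $g \cdot A = \rho(g) A \rho_c(g)^{-1}$ defines an isometric action of $\Gamma$ on the operators $Z_c \rightarrow H$. By Section \ref{subsec:groups}, the invariant vectors are exactly the operators $J_\zeta$. So $J_{T[c]\xi}$ is the orthogonal projection of $T J_\xi$ onto the invariant vectors. Since $g \cdot (T J_\xi) = \rho(g) T \rho(g)^{-1} J_\xi$, inequality (\ref{eq:kazhdan}) gives
\begin{equation}\label{eq:near}
|T J_\xi - J_{T[c]\xi}|_2 \leq \kappa \delta |\xi|.
\end{equation}
Composing with $T$ and taking the inner product with $J_\zeta$ proves (1).

For (2), given $A : Z_c \rightarrow H$, $A' : Z_{c'} \rightarrow H'$, and $R : H \rightarrow H'$, put
\[
\phi(A', R, A) = \frac{\tr(w^* (A')^* R A)}{\operatorname{rank} w}.
\]
By the Cauchy--Schwarz inequality and the assumption on the dimensions,
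\[
|\phi(A', R, A)| \leq 2 |A'|_2 |R| |A|_2.
\]
Also, $\phi(J_\zeta, a, J_\xi) = \ip{b\xi}{\zeta}$ for all $\xi \in M_c$ and $\zeta \in M_{c'}$.

Let $\xi$ and $\zeta$ be unit vectors. By (\ref{eq:near}), the number $\phi(J_\zeta, aT, J_\xi) = \phi(J_\zeta, a, T J_\xi)$ is within $2\kappa\delta$ of $\ip{b T[c] \xi}{\zeta}$. The adjoint of $T'$ is also $\delta$-equivariant. So in the same way, $\phi(J_\zeta, T'a, J_\xi) = \phi((T')^* J_\zeta, a, J_\xi)$ is within $2\kappa\delta$ of $\ip{T'[c'] b \xi}{\zeta}$. Finally, $|\phi(J_\zeta, T'a - aT, J_\xi)| \leq 2\delta$. These three estimates prove (2).
\end{proof}

\section{Encoding a diagram of Hilbert spaces in a norm}\label{sec:realization}

A \emph{diagram} consists of a finite set $V$ of vertices, a Hilbert space $H_v$ for each $v \in V$, and finitely many arrows. Each arrow $\alpha$ goes from a vertex $\alpha^-$ to a different vertex $\alpha^+$ and carries a contraction $a_\alpha : H_{\alpha^-} \rightarrow H_{\alpha^+}$. Parallel arrows are allowed. The \emph{degree} of the diagram is the largest number of arrows incident with one vertex.

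This section is devoted to the following theorem. It is important that $n_0$ does not depend on the spaces $H_v$ or on the operators $a_\alpha$.

\begin{theorem}\label{thm:realization}
For all $\theta, \epsilon \in (0,1)$ and $K, \Delta \geq 1$, there is an $n_0$ with the following property. For every diagram of degree at most $\Delta$ with $n \geq n_0$ vertices, there is a $\theta$-Hilbertian norm on $H = \bigoplus_v H_v$ such that $X = (H, \norm{\cdot})$ satisfies the following.
\begin{enumerate}
\item If $x$ has at most $j$ nonzero coordinates, then $|x| \leq \norm{x} \leq \sqrt{j}\, |x|$.
\item If the $T_v$ are contractions on the $H_v$, and if $|T_{\alpha^+} a_\alpha - a_\alpha T_{\alpha^-}| \leq \eta$ for every arrow $\alpha$, then $\bigoplus_v T_v$ has norm at most $1 + \eta \sqrt{n}$ on $X$.
\item Let $Y$ be $(K, \theta)$-tame, let $P$ be a projection on $X \oplus_2 Y$ with $\norm{P} \leq K$, and put $P_v = E_v P|_{H_v}$. Then there is a set $B$ of at most $\epsilon n$ vertices such that
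\[
|P_v^2 - P_v| \leq \epsilon \quad \text{and} \quad |P_{\alpha^+} a_\alpha - a_\alpha P_{\alpha^-}| \leq \epsilon
\]
for every $v \notin B$ and every arrow $\alpha$ with both ends outside $B$.
\end{enumerate}
\end{theorem}

The idea is to group the arrows into long lines and to measure the failure of the equations $x(\alpha^+) = a_\alpha x(\alpha^-)$ by an $\ell_1$-sum along each line. The next lemma keeps different lines from interfering. The \emph{support} of a set of arrows is the set of their ends.

\begin{lemma}\label{lm:lines}
Let $N \geq 2$. In every diagram of degree at most $\Delta$, there is a family of pairwise disjoint $N$-element sets of arrows, called lines, with the following properties.
\begin{enumerate}
\item No two arrows of one line have a common end.
\item The supports of two different lines share at most two vertices.
\item At most $N\Delta(4N\Delta + 2)$ arrows lie in no line.
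\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal family that satisfies (1) and (2). Say that two arrows \emph{conflict} if they have a common end, or if the support of some line contains an end of each. A vertex lies in the supports of at most $\Delta$ lines. So an arrow conflicts with at most $\Delta(4N\Delta + 2)$ arrows, itself included.

If (3) failed, we could greedily choose $N$ pairwise nonconflicting arrows that lie in no line. The support of any line would contain an end of at most one of them. They could therefore be added to the family as a new line, contrary to maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}]
Choose an integer $N \geq 2$ so that
\begin{equation}\label{eq:N}
4 K \Delta (2N)^{-\theta/2} \leq \epsilon^2/3.
\end{equation}
Put $K' = N^2 K$ and $\epsilon' = \epsilon/(4K')$. Choose $n_0$ so large that $N\Delta(4N\Delta + 2) \leq \epsilon n_0/3$ and that Proposition \ref{prop:diagonal} applies to $\theta$, $\epsilon'$, $K'$ whenever $n \geq n_0$.

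Given the diagram, let $\nu$ be the norm (\ref{eq:nu}) supplied by that proposition, and fix lines as in Lemma \ref{lm:lines}. Define
\[
\partial_\alpha x = x(\alpha^+) - a_\alpha x(\alpha^-), \qquad
\mu(x) = \max \Big\{ |x|,\ \frac{\nu(x)}{N},\ \max_{\ell} \sum_{\alpha \in \ell} |\partial_\alpha x| \Big\},
\]
where $\ell$ ranges over the lines. Let $\norm{\cdot} = \mu_\theta$.

The arrows of a line have distinct ends, so $\mu(x) \leq \sum_v |x(v)|$. This proves (1).

Let $T = \bigoplus_v T_v$ be as in (2). It is a contraction for $|\cdot|$ and for $\nu$, and
\[
|\partial_\alpha T x| \leq |\partial_\alpha x| + \eta |x(\alpha^-)|.
\]
Hence $\mu(Tx) \leq (1 + \eta\sqrt{n}) \mu(x)$, and (2) follows from (I2).

We turn to (3). The sum along a line is at most $\sqrt{2N}\,|x| \leq N|x|$, so $\nu/N \leq \mu \leq N\nu$. By (I2), the same inequalities hold for $\nu_\theta$ and $\mu_\theta$. Thus $P$ has norm at most $K'$ on $U \oplus_2 Y$, where $U = (H, \nu_\theta)$. By Proposition \ref{prop:diagonal}, there is a set $B_0$ of at most $\epsilon n/4$ vertices such that $E_v P (I - E_v)$ has norm at most $\epsilon'$ on $U \oplus_2 Y$ whenever $v \notin B_0$. Write $P_{vw} = E_v P|_{H_w}$. Since $P$ is a projection,
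\[
P_v - P_v^2 = E_v P (I - E_v) P|_{H_v}.
\]
So for $v \notin B_0$ and $w \neq v$,
\begin{equation}\label{eq:offdiag}
|P_v^2 - P_v| \leq \epsilon' K' \leq \epsilon \quad \text{and} \quad |P_{vw}| \leq \epsilon' \leq \epsilon/4.
\end{equation}

Call an arrow $\alpha$ \emph{bad} if both its ends lie outside $B_0$ and $|P_{\alpha^+} a_\alpha - a_\alpha P_{\alpha^-}| > \epsilon$. For a bad arrow $\alpha$, choose a unit vector $h \in H_{\alpha^-}$ that witnesses this inequality. Let $x_\alpha \in H$ have the coordinate $h$ at $\alpha^-$, the coordinate $a_\alpha h$ at $\alpha^+$, and no other nonzero coordinates. Then $\partial_\alpha x_\alpha = 0$. Extend $\partial_\alpha$ by zero on $Y$. We have
\[
\partial_\alpha P x_\alpha = (P_{\alpha^+} a_\alpha - a_\alpha P_{\alpha^-}) h + P_{\alpha^+ \alpha^-} h - a_\alpha P_{\alpha^- \alpha^+} a_\alpha h.
\]
By (\ref{eq:offdiag}), this vector has norm greater than $\epsilon/2$. Let $g_\alpha$ be its normalization.

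Fix a line $\ell$, and let $\ell'$ be the set of its bad arrows. Put
\[
x_\sigma = \sum_{\alpha \in \ell'} \sigma_\alpha x_\alpha, \qquad f_\sigma(z) = \sum_{\alpha \in \ell'} \sigma_\alpha \ip{\partial_\alpha z}{g_\alpha}.
\]
The vector $x_\sigma$ vanishes outside the support of $\ell$, and its coordinates have norm at most $1$. So $|x_\sigma| \leq \sqrt{2N}$ and $\nu(x_\sigma)/N \leq 2$. The sum $\sum_\alpha |\partial_\alpha x_\sigma|$ is $0$ along $\ell$, and by Lemma \ref{lm:lines}(2) it is at most $2$ along any other line. Hence $\norm{x_\sigma} \leq \sqrt{2N}$.

The functional $f_\sigma$ has norm at most $\sqrt{2N}$ with respect to $|\cdot|$ and at most $1$ with respect to $\mu$. So its norm on $X \oplus_2 Y$ is at most $(2N)^{(1 - \theta)/2}$. Therefore
\[
\frac{\epsilon}{2} \#\ell' \leq \Ex f_\sigma(P x_\sigma) \leq K (2N)^{1 - \theta/2}.
\]
By (\ref{eq:N}), $\#\ell' \leq \epsilon N/(3\Delta)$.

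There are at most $\Delta n/N$ lines, so at most $\epsilon n/3$ bad arrows lie in a line. At most $\epsilon n/3$ arrows lie in no line. Let $B$ consist of $B_0$ together with one end of each bad arrow. Then $\#B \leq \epsilon n$, and (3) holds.
\end{proof}

\section{A space without a Schauder basis}\label{sec:example}

Main Theorem \ref{mthm:example} will follow from its quantitative version below. Let $D = \sqrt{2d + 2}$, where $d$ is the absolute constant of Proposition \ref{prop:expander}.

\begin{theorem}\label{thm:block}
For all $\theta \in (0,1)$ and $K \geq 1$, there is a space $X(\theta, K)$, isomorphic to $\ell_2$ and with a $\theta$-Hilbertian norm, that has the following properties.
\begin{enumerate}
\item It has a finite $1$-unconditional decomposition into subspaces that are $D$-isomorphic to $\ell_2$.\label{itm:strands}
\item It has a $2$-unconditional FDD $(G_k)_{k \geq 0}$ such that each $G_0 + \cdots + G_k$ has a basis with constant at most $2(1 + D)$.\label{itm:fdd}
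\item If $Y$ is $(K, \theta)$-tame, then $X(\theta, K) \oplus_2 Y$ has no Schauder basis with constant at most $K$.\label{itm:nobasis}
\end{enumerate}
\end{theorem}

We first construct the space and then prove the three parts in turn. Choose $\epsilon > 0$ so that
\begin{equation}\label{eq:eps}
2\epsilon \leq \tau, \qquad (1 + 2\kappa K)\epsilon \leq \frac{1}{12}, \qquad 12 d (1 + 2\kappa) \epsilon \leq \frac{1}{12}.
\end{equation}
Let $\Delta = \#S + d + 1$, and let $n_0$ be given by Theorem \ref{thm:realization} for $\theta$, $\epsilon$, $K$, $\Delta$. Choose a graph $\Lambda$ as in Proposition \ref{prop:expander} with $n = 2\#\Lambda \geq n_0$. Then choose an integer $L \geq \pi\sqrt{n}$.

For each $t \in \Lambda$ and each integer $k \geq 0$, we introduce the following cells. They are said to have \emph{owner} $t$ and \emph{level} $k$.
\begin{itemize}
\item A \emph{station} $c = (t, k)$, with $M_c = \F$.
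\item For each neighbor $s$ of $t$ and each $i \in \{0, \ldots, L\}$, a \emph{corridor cell} $c = (t, s, k, i)$, with $M_c = \F^2$.
\end{itemize}
Certain ordered pairs of cells are joined by \emph{ties}. A tie from $c$ to $c'$ carries an isometry $b : M_c \rightarrow M_{c'}$. Let $e_1, e_2$ be the standard basis of $\F^2$. For each $t$, each neighbor $s$ of $t$, and each $k$, the ties are as follows.
\[
\begin{array}{llll}
 & \text{from} & \text{to} & b \\[2pt]
\text{(a)} & (t, k) & (t, s, k, 0) & 1 \mapsto e_1 \\
\text{(b)} & (s, k + 1) & (t, s, k, 0) & 1 \mapsto e_2 \\
\text{(c)} & (t, s, k, i), \ i < L \quad & (t, s, k, i + 1) \quad & \text{identity} \\
\text{(d)} & (t, k + 1) & (t, s, k, L) & 1 \mapsto e_1
\end{array}
\]
Two cells are joined by at most one tie, and each cell is incident with at most $3d$ ties.

Every level has the same finite number of cells. List the cells in order of level, and assign consecutive primes $p_c$ to them. Tied cells are a bounded distance apart in this list, and the ratio of consecutive primes tends to $1$. So by starting with a large prime, we can ensure that $\dim Z_c \geq 8K$ for every cell and that $1/4 \leq \dim Z_c / \dim Z_{c'} \leq 4$ for tied cells.

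Let $H_t$ be the cell space formed by the cells that $t$ owns. If $s = t$ or $s$ is adjacent to $t$, define $a_{ts} : H_s \rightarrow H_t$ as follows. For each tie from a cell $c$ of $H_s$ to a cell $c'$ of $H_t$, the corresponding block of $a_{ts}$ is $(3d)^{-1} w \otimes b$, where $w : Z_c \rightarrow Z_{c'}$ is a fixed partial isometry of maximal rank. All other blocks are zero. Each row and column has at most $3d$ nonzero blocks, so $a_{ts}$ is a contraction by the Schur test.

Our diagram has two vertices $t^0$ and $t^1$ for each $t \in \Lambda$, and both carry the space $H_t$. For each $g \in S$, an arrow from $t^0$ to $t^1$ carries $\rho(g)$. Whenever $a_{ts}$ is defined, an arrow from $s^0$ to $t^1$ carries $a_{ts}$. The diagram has $n$ vertices and degree at most $\Delta$. Let $X = X(\theta, K)$ be the space that Theorem \ref{thm:realization} associates with it.

To produce operators on $X$, suppose that a contraction $T_c$ on $M_c$ is given for every cell $c$. The \emph{defect} of this family is the supremum of $|T_{c'} b - b T_c|$ over all ties. The family \emph{induces} the operator on $X$ that acts as $\bigoplus_c I \otimes T_c$ on both copies of each $H_t$. These blocks commute with $\rho$. By the Schur test, they intertwine each $a_{ts}$ with an error no greater than the defect. So Theorem \ref{thm:realization}(2) shows that
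\begin{equation}\label{eq:defect}
\text{a family of defect $\eta$ induces an operator of norm at most $1 + \eta\sqrt{n}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:block}(\ref{itm:strands})]
Given scalars $(\lambda_t)_{t \in \Lambda}$ of modulus at most $1$, put
\begin{equation}\label{eq:strands}
T_{(t,k)} = \lambda_t, \qquad T_{(t,s,k,i)} = \operatorname{diag}(\lambda_t, \lambda_s).
\end{equation}
This family has defect $0$, so it induces a contraction on $X$. That contraction is $\sum_t \lambda_t Q_t$, where the $Q_t$ are mutually orthogonal Hilbert space projections of infinite rank with sum $I$. Their ranges therefore form a $1$-unconditional decomposition.

The range of $Q_t$ involves only cells owned by $t$ and its neighbors. So its vectors are supported on at most $2d + 2$ vertices of the diagram. By Theorem \ref{thm:realization}(1), it is $D$-isomorphic to $\ell_2$.
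\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}(\ref{itm:fdd})]
Let $O_i$ be the rotation of $\F^2$ through the angle $\pi i/(2L)$. For all scalars $\lambda, \lambda'$ and every contraction $A$ on $\F^2$,
\[
O_L \operatorname{diag}(\lambda, \lambda') O_L^* = \operatorname{diag}(\lambda', \lambda), \qquad
|O_{i+1} A O_{i+1}^* - O_i A O_i^*| \leq \pi/L.
\]
Given scalars $(\lambda_k)_{k \geq 0}$ of modulus at most $1$, put
\[
T_{(t,k)} = \lambda_k, \qquad T_{(t,s,k,i)} = O_i \operatorname{diag}(\lambda_k, \lambda_{k+1}) O_i^*.
\]
The equation $T_{c'} b = b T_c$ holds exactly for the ties (a), (b), and (d). For the ties (c), the error is at most $\pi/L$. By (\ref{eq:defect}), the induced operator has norm at most $2$. It equals $\sum_k \lambda_k R_k$, where the $R_k$ are mutually orthogonal Hilbert space projections of finite rank with strong sum $I$. So their ranges $G_k$ form a $2$-unconditional FDD.

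Now fix $j$, and let $F = G_0 + \cdots + G_j$. Given scalars $(\lambda_t)_{t \in \Lambda}$ of modulus at most $1$, define a family as follows. Use (\ref{eq:strands}) on the stations of level at most $j$ and on the corridor cells of level less than $j$. On the corridor cells of level $j$, put
\[
T_{(t,s,j,i)} = O_i \operatorname{diag}(\lambda_t, 0) O_i^*.
\]
Put $T_c = 0$ on all cells of level greater than $j$.

The ties into corridor cells of level other than $j$ hold exactly. At level $j$, the corridor begins with $\operatorname{diag}(\lambda_t, 0)$ and ends with $\operatorname{diag}(0, \lambda_t)$. Since the stations of level $j + 1$ carry $0$, the ties (a), (b), and (d) again hold exactly. So the defect is at most $\pi/L$, and the induced operator has norm at most $2$.

This operator is $\sum_t \lambda_t Q_t'$, where the $Q_t'$ are mutually orthogonal Hilbert space projections with sum $R_0 + \cdots + R_j$. Their ranges form a $2$-unconditional decomposition of $F$. As in the previous proof, each range is $D$-isomorphic to a Euclidean space, and so has a basis with constant at most $D$. Concatenation gives a basis of $F$ with constant at most $2(1 + D)$.
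\end{proof}

For the last part, fix a $(K, \theta)$-tame space $Y$. Let $P$ be a finite-rank projection on $X \oplus_2 Y$ with $\norm{P} \leq K$. The compressions $P_v$ satisfy $|P_v| \leq K$, by Theorem \ref{thm:realization}(1). For a cell $c$ with owner $t$, write $P[c]$ for $P_{t^0}[c]$. Say that $c$ is \emph{full} for $P$ if $|I - P[c]| \leq 1/2$. By (\ref{eq:rankone}) and linearity, $P[(t,k)] \rightarrow 0$ as $k \rightarrow \infty$. So we may define
\[
h_P(t) = \min\{k : (t, k) \text{ is not full for } P\}.
\]
This is the level at which $P$ cuts the strand $t$.

\begin{lemma}\label{lm:level}
Suppose $h_P(t) \geq 1$ for all $t \in \Lambda$. Then there is a set $W \subseteq \Lambda$ with $\#W > \#\Lambda/2$ such that the following hold.
\begin{enumerate}
\item If a full cell $c$ has its owner in $W$, then $|I - P[c]| \leq 1/6$.
\item The function $h_P$ is constant on $W$.
\end{enumerate}
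\end{lemma}

\begin{proof}
Let $B$ be given by Theorem \ref{thm:realization}(3). Delete from $\Lambda$ every $t$ for which $t^0$ or $t^1$ lies in $B$. At most $\epsilon n \leq \tau \#\Lambda$ vertices are deleted. So what remains has a connected component $W$ with $\#W > \#\Lambda/2$.

Since $S$ contains the identity, $|P_{t^1} - P_{t^0}| \leq \epsilon$ for $t \in W$. It follows that $P_{t^0}$ is $2\epsilon$-equivariant. It also follows that $|P_{t^0} a_{ts} - a_{ts} P_{s^0}| \leq 2\epsilon$ whenever $s, t \in W$ are equal or adjacent. Apply Lemma \ref{lm:cells} with $\delta = 2\epsilon$, and with $b/(3d)$ in place of $b$. By (\ref{eq:eps}), for all cells with owners in $W$ and all ties between such cells,
\begin{align}
|P[c]^2 - P[c]| &\leq (1 + 2\kappa K)\epsilon \leq 1/12, \label{eq:idem}\\
|P[c']\, b - b\, P[c]| &\leq 12d(1 + 2\kappa)\epsilon \leq 1/12. \label{eq:tie}
\end{align}
Let $u = |I - P[c]|$. By (\ref{eq:idem}), $u \leq u^2 + 1/12$. So $u \leq 1/2$ implies $u \leq 1/6$, which proves (1).

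Let $s, t \in W$ be adjacent. We claim that
\begin{equation}\label{eq:rule}
\text{if $(t, k)$ and $(s, k + 1)$ are full, then $(t, k + 1)$ is full.}
\end{equation}
Write $c_i = (t, s, k, i)$. By (1) and (\ref{eq:tie}), the ties (a) and (b) give
\[
|(I - P[c_0]) e_1| \leq \frac{1}{6} + \frac{1}{12} = \frac{1}{4} \quad \text{and} \quad |(I - P[c_0]) e_2| \leq \frac{1}{4}.
\]
So $c_0$ is full. If $c_i$ is full and $i < L$, then (1) and the tie (c) give $|I - P[c_{i+1}]| \leq 1/4$, so $c_{i+1}$ is full. By induction, $c_L$ is full. Finally, (1) and the tie (d) give $|1 - P[(t, k + 1)]| \leq 1/4$. This proves (\ref{eq:rule}).

Suppose $h_P(t) < h_P(s)$, and let $k = h_P(t) - 1 \geq 0$. Then $(t, k)$ and $(s, k + 1)$ are full while $(t, k + 1)$ is not, contrary to (\ref{eq:rule}). By symmetry, $h_P(t) = h_P(s)$. Since $W$ is connected, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}(\ref{itm:nobasis})]
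Suppose $X \oplus_2 Y$ has a Schauder basis with constant at most $K$. Let $P^{(i)}$ be its partial sum projections, and write $h_i$ for $h_{P^{(i)}}$. Since $P^{(i)} \rightarrow I$ strongly, each cell is full for $P^{(i)}$ once $i$ is large. As $\Lambda$ is finite,
\begin{equation}\label{eq:infinity}
\min_{t \in \Lambda} h_i(t) \rightarrow \infty.
\end{equation}
In particular, Lemma \ref{lm:level} applies to $P^{(i)}$ for all large $i$. Let $W_i$ be the set it provides, and let $k_i$ be the value of $h_i$ on $W_i$.

Both $W_i$ and $W_{i+1}$ contain more than half of $\Lambda$, so they have a common element $t$. The operator $P^{(i+1)} - P^{(i)}$ has rank one and norm at most $2K$. By (\ref{eq:rankone}), every cell $c$ satisfies
\[
|P^{(i+1)}[c] - P^{(i)}[c]| \leq 2K/\dim Z_c \leq 1/4.
\]
Since $1/6 + 1/4 < 1/2$, Lemma \ref{lm:level}(1) shows that a cell owned by $t$ is full for $P^{(i)}$ if and only if it is full for $P^{(i+1)}$. Hence
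\[
k_i = h_i(t) = h_{i+1}(t) = k_{i+1}.
\]
So $k_i$ is eventually constant, which contradicts (\ref{eq:infinity}).
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:example}]
For $j \geq 1$, let $\theta_j = 2^{-j}$. Define $X_j = X(\theta_j, K_j)$ recursively, choosing $K_j \geq j$ so that $X_1, \ldots, X_{j-1}$ are $K_j$-isomorphic to $\ell_2$. Let $X$ be the $\ell_2$-sum of the $X_j$.

Each $X_j$ satisfies (\ref{eq:clarkson}) with an exponent $q \in [2,4]$. So these spaces have a common modulus of uniform convexity, and $X$ is uniformly convex by Day's theorem. Given $1 \leq p < 2 < q$, all but finitely many $X_j$ satisfy (\ref{eq:type}) with these exponents, and the others are isomorphic to $\ell_2$. By Minkowski's inequality, $X$ has type $p$ and cotype $q$.

List the blocks of the FDDs of all the $X_j$ in one sequence, keeping the order within each $X_j$. This gives a $2$-unconditional FDD of $X$. Each of its initial sums is a finite $\ell_2$-sum of initial sums from the $X_j$, and so has a basis with constant at most $2(1 + D)$. This proves (1). The decompositions from Theorem \ref{thm:block}(\ref{itm:strands}) together give (2).

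For (3), let $Y_j$ be the $\ell_2$-sum of the $X_i$ with $i \neq j$. If $i < j$, then $X_i$ is $(K_j, \theta_j)$-tame by the choice of $K_j$. If $i > j$, then (\ref{eq:type}) and H\"older's inequality give, for $y_1, \ldots, y_k \in X_i$,
\[
\Big( \Ex \Big\| \sum_l \sigma_l y_l \Big\|^2 \Big)^{1/2} \leq k^{\theta_i/2} \Big( \sum_l \norm{y_l}^2 \Big)^{1/2}.
\]
Since $\theta_i/2 \leq \theta_j/4$, this space is also $(K_j, \theta_j)$-tame. Squaring the tameness inequalities and summing over $i \neq j$ shows that $Y_j$ is $(K_j, \theta_j)$-tame. By Theorem \ref{thm:block}(\ref{itm:nobasis}), $X = X_j \oplus_2 Y_j$ has no Schauder basis with constant at most $K_j$. Since $K_j \rightarrow \infty$, it has no Schauder basis.
\end{proof}

\section{The lengths of transfinite bases}\label{sec:length}

In this section the scalars are real. Separable Banach spaces are coded by the standard Borel space $\SB$ of closed subspaces of $C[0,1]$. The relation ``is isomorphic to a complemented subspace of'' is analytic on $\SB$ \cite{Bossard}. We derive Main Theorem \ref{mthm:length} from the following statement.

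\begin{theorem}\label{thm:analytic}
Let $\mathcal{A} \subseteq \SB$ be an analytic class of spaces with the AP. Then there is a separable space with a transfinite basis that is not isomorphic to a complemented subspace of any member of $\mathcal{A}$.
\end{theorem}

Let $\mathcal{C}$ be the class of spaces that are isomorphic to complemented subspaces of separable spaces with transfinite bases. The point of the first lemma is that all constants can be made uniform by lengthening the basis.

\begin{lemma}\label{lm:sums}
Every $Z \in \mathcal{C}$ is isometric to a $1$-complemented subspace of a separable space that has a transfinite basis with constant at most $2$. Consequently, $\mathcal{C}$ is closed under countable $\ell_1$-sums.
\end{lemma}

\begin{proof}
There are a separable space $Y$ with a transfinite basis and operators $J : Z \rightarrow Y$ and $Q : Y \rightarrow Z$ with $QJ = I$. Renorm $Y$ by $\sup_\beta \norm{P_\beta y}$, where the $P_\beta$ are the partial sum projections. The basis then has constant $1$. Rescale $J$ and $Q$ so that $\norm{Q} \leq 1$, and choose a positive integer $N \geq \norm{J}$. Give $Y^N$ the norm
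\[
\norm{(y_1, \ldots, y_N)} = \max \Big\{ \max_l \norm{y_l},\ \sum_l \norm{Q y_l} \Big\}.
\]
The $N$ coordinates form a $1$-unconditional decomposition into isometric copies of $Y$. So $Y^N$ has a transfinite basis with constant at most $2$. The map $z \mapsto N^{-1}(Jz, \ldots, Jz)$ is an isometry, and $(y_l) \mapsto \sum_l Q y_l$ is a contractive left inverse of it. This proves the first assertion. The second follows by taking the $\ell_1$-sum of the resulting spaces and concatenating their bases.
\end{proof}

The second lemma is a weak form of a theorem of Beanland and Braga \cite[Theorem 1.1]{BB}. We include a short proof. A \emph{tree} is a nonempty subset of $\N^{<\N}$ that is closed under initial segments, and $\lh(t)$ denotes the length of a node $t$.

\begin{lemma}\label{lm:trees}
For every separable Banach space $E$, there is a Borel map $T \mapsto X_T$ from trees to $\SB$ with the following properties. If $T$ is well-founded, then $X_T \in \mathcal{C}$. Otherwise, $E$ is isomorphic to a complemented subspace of $X_T$.
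\end{lemma}

\begin{proof}
Choose finite-dimensional subspaces $F_0 \subseteq F_1 \subseteq \cdots$ of $E$ with dense union. Identify $\ell_1(\N^{<\N}; E)$ with a subspace of $C[0,1]$. For $e \in E$ and a finite or infinite sequence $t$, let $[t, e]$ be the vector with coordinate $2^{-\lh(s)} e$ at each node $s \subseteq t$ and with coordinate $0$ elsewhere. Let $X_T$ be the closed span of the vectors $[t, e]$ with $t \in T$ and $e \in F_{\lh(t)}$. The trees $T$ for which $X_T$ meets a given open set form an open set. So the map is Borel.

Suppose $T$ has an infinite branch $b$. For $e \in \bigcup_k F_k$, the vector $[b, e]$ is the limit of the vectors $[b|k, e]$, and so lies in $X_T$. By continuity, $e \mapsto [b, e]$ maps $E$ into $X_T$. Evaluation at the root is a left inverse of this map.

Suppose $T$ is well-founded. For $u \in T$, let $X^u$ be the closed span of the restrictions to $\{s : s \supseteq u\}$ of the vectors $[t, e]$ with $u \subseteq t \in T$ and $e \in F_{\lh(t)}$. Consider the automorphism of $\ell_1(\{s : s \supseteq u\}; E)$ that adds to the coordinate at $u$ twice the sum of the coordinates at the children of $u$. Checking on the spanning vectors shows that it maps
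\[
F_{\lh(u)} \oplus_1 \Big( \bigoplus_{u'} X^{u'} \Big)_{\ell_1}
\]
onto $X^u$, where $u'$ ranges over the children of $u$ in $T$. By Lemma \ref{lm:sums} and induction on the rank of $u$, every $X^u$ lies in $\mathcal{C}$. In particular, $X_T = X^\emptyset \in \mathcal{C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Apply Lemma \ref{lm:trees} to a separable space $E$ without the AP \cite{Enflo}. Consider the set of trees $T$ for which $X_T$ is isomorphic to a complemented subspace of a member of $\mathcal{A}$. This set is analytic. It contains only well-founded trees, because the AP passes to complemented subspaces.

The set of all well-founded trees is not analytic \cite[Section 27.A]{Kechris}. So for some well-founded $T$, the space $X_T$ is not isomorphic to a complemented subspace of a member of $\mathcal{A}$. Any space witnessing that $X_T \in \mathcal{C}$ is as required.
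\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mthm:length}]
A space with a transfinite basis has the AP. Indeed, the partial sum projections $P_\beta$ increase by rank one at successor stages, and they converge uniformly on compact sets at limit stages. So by induction, every $P_\beta$ lies in the closure of the finite-rank operators for the topology of compact convergence.

We may assume $\alpha \geq \omega$. For a fixed countable $\gamma$, the statement that $(e_\xi)_{\xi < \gamma}$ is a basis of $X$ is a Borel condition on $(X, (e_\xi)) \in \SB \times C[0,1]^\gamma$. Hence the class $\mathcal{A}$ of spaces with a basis of length at most $\alpha$ is analytic. Let $Y$ be the space that Theorem \ref{thm:analytic} provides for $\mathcal{A}$. Then $Y$ has no basis of length at most $\alpha$. Nor is it isomorphic to a complemented subspace of a space with a Schauder basis. So it fails the BAP, by \cite{JRZ, Pel}.

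Finally, if the class of all separable spaces with a transfinite basis were analytic, then applying Theorem \ref{thm:analytic} to that class would give a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that local $\Pi$-basis structure, an unconditional FDD, and a basis of length $\omega^2$ do not together imply the existence of a Schauder basis, even in a uniformly convex space. We have also shown that separable spaces can require bases of arbitrarily large countable length. The spaces in the second result are not reflexive, since they have the AP but not the BAP. We do not know whether reflexive spaces can require arbitrarily large countable lengths, or whether the space in Main Theorem \ref{mthm:example} can be replaced by a subspace of some $\ell_p$ with properties (1)--(3). Theorem \ref{thm:realization} may be useful for the first of these questions, since it turns obstructions to approximately commuting projections on Hilbert space into obstructions to bounded projections on uniformly convex spaces.

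\end{document}
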